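\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,bm}

\title{A Simpler Proof of a Capacity Upper Bound\\ for a Class of Diamond Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}

\begin{document}

\maketitle
\begin{abstract}
A simpler proof is given of the max-min upper bound of Saeedi Bidokhti and Kramer for diamond networks with two bit-pipes and a multiple access channel (MAC). The distribution induced by a code is compared with two test distributions. The nonnegativity of the two divergences yields the auxiliary-channel constraint and, as special cases, the cut-set constraints on the MAC. The channel terms are single-letter from the outset, so no chain-rule expansion, Markov chain, or concavity argument is needed for them. The same test distributions show that, for fixed-length bit-pipes, the bound holds at every error probability below one.
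\end{abstract}

\section{Introduction}

In a diamond network \cite{Schein01}, a source reaches a sink only through two relays. We consider the version in which each relay is fed by its own noiseless bit-pipe and the relays share a multiple access channel (MAC) to the sink. Dependent relay signals can make better use of the MAC, but dependence consumes bit-pipe capacity. The cut-set bound ignores this cost.

Traskov and Kramer \cite{TK07} expressed the cost in multi-letter form. Kang and Liu \cite{KL11} made it computable for the Gaussian MAC by adding an artificial observation, a device due to Ozarow \cite{Ozarow80}. Saeedi Bidokhti and Kramer \cite[Thm.~1]{SK14} then obtained a bound for all discrete memoryless MACs and all auxiliary channels. Their proof has several stages. A four-term identity for the mutual information between the relay codewords leads to a multi-letter bound. Three of its terms are expanded over time, reduced by two Markov chains, and merged through a time-sharing variable. The cut-set inequalities are quoted separately. The journal version \cite{SK16} keeps this proof and adds a refined bound, which we do not treat. The method is extended to conferencing relays in \cite{DSS22}, and related dependence balance inequalities are proved by a telescoping expansion in \cite{GK20}.

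We replace these stages by one step: we write down two distributions and use $D(P\|Q_1)+D(P\|Q_2)\geq0$. The bound, and the idea of an auxiliary output, belong to the papers above. Our contribution is the pair $Q_1,Q_2$. Test distributions themselves are a standard tool in point-to-point converses \cite{LM03,PPV10}. Proving an information inequality by building a distribution from pieces of the given one goes back at least to Zhang and Yeung \cite{ZY97}; see also \cite{KR13}.

Section~\ref{prel} fixes the model, and Section~\ref{secupp} contains the whole proof. The later sections are complements. Section~\ref{secstrong} reuses $Q_1,Q_2$ to obtain a strong converse, and Sections~\ref{exGauss} and~\ref{exAdd} return to the two examples of \cite{SK14}.

\section{Preliminaries}
\label{prel}
\subsection{Notation}
Logarithms are to base $2$. A random sequence of length $n$ is written $X^n$, and its realization is written $\bx$. A single-letter conditional pmf with bold arguments denotes a product, e.g., $p(\bu|\ba)=\prod_{i=1}^np(u_i|a_i)$. Conditional pmfs given events of probability zero are chosen arbitrarily. The divergence $D(P\|Q)=\mathbb{E}_P\log(P/Q)$ is nonnegative for all pmfs $P,Q$. Alphabets are finite unless we say otherwise.

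\subsection{Model}
The message $W$ is uniform on a set of size $M\geq2^{nR}$. Relay $k$, $k=1,2$, receives a description $V_k^n$ of $W$ with $H(V_k^n)\leq nC_k$ and transmits a function $X_k^n$ of it. We write $X=(X_1,X_2)$. The sink observes the output $Y^n$ of the memoryless MAC $p(y|x_1,x_2)$ and forms an estimate $\hat W$. The rate $R$ is achievable if $P_e=\Pr(\hat W\neq W)\to0$ along some sequence of codes with $n\to\infty$.

Put $R_n=\frac1nI(X^n;Y^n)$. We use two facts about a code:
\begin{equation}
H(X_k^n)\leq nC_k,\qquad R_n\geq(1-P_e)R-\tfrac1n.\label{facts}
\end{equation}
The first holds because $X_k^n$ is a function of $V_k^n$. The second is Fano's inequality together with $I(W;Y^n)\leq I(X^n;Y^n)$.

\section{An Upper Bound}
\label{secupp}
Our aim is to find one input pmf for which, whatever the auxiliary channel $p(u|x_1,x_2,y)$,
\begin{align}
R&\leq C_1+C_2\label{b1}\\
R&\leq C_2+I(X_1;Y|X_2)\label{b2}\\
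R&\leq C_1+I(X_2;Y|X_1)\label{b3}\\
R&\leq I(X_1X_2;Y)\label{b4}\\
2R&\leq C_1+C_2+I(X_1X_2;Y|U)\nonumber\\
&\quad+I(X_1;U|X_2)+I(X_2;U|X_1).\label{b5}
\end{align}

Consider any memoryless channel $p(u,y|x)$ whose input is a pair $x=(a,b)$, and any random input sequence $X^n=(A^n,B^n)$. The pmf of the input and output sequences is
\[
P(\bx,\bu,\by)=P(\bx)\,p(\bu|\bx)\,p(\by|\bx,\bu).
\]
Let $(X,U,Y)$ have the average pmf $p=\frac1n\sum_iP_{X_iU_iY_i}$, which has the same channel law $p(u,y|x)$. By linearity, every function $f$ satisfies
\begin{equation}
\mathbb{E}_P\sum\nolimits_if(X_i,U_i,Y_i)=n\,\mathbb{E}_pf(X,U,Y).\label{lin}
\end{equation}

\begin{lemma}
\label{lem}
We have $I(X^n;Y^n)\leq I(A^n;B^n)+nJ$, where
\[
J=I(X;U|A)+I(X;U|B)+I(X;Y|U).
\]
\end{lemma}
\begin{proof}
Use Bayes' rule to write the pmf $P(\ba)p(\bu|\ba)$ as $Q(\bu)Q(\ba|\bu)$, and set
\begin{align*}
Q_1&=Q(\bu)\,p(\by|\bu)\,P(\bx|\by)\\
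Q_2&=P(\bb)\,p(\bu|\bb)\,Q(\ba|\bu)\,p(\by|\bx,\bu).
\end{align*}
Both are pmfs: $Q_1$ draws $\bu,\by,\bx$ in turn, and $Q_2$ draws $\bb,\bu,\ba,\by$ in turn. On the support of $P$,
\begin{align}
\frac{P^2}{Q_1Q_2}&=\frac{P(\bx)}{P(\bx|\by)}\cdot\frac{P(\ba,\bb)}{P(\ba)P(\bb)}\nonumber\\
&\quad\times\frac{p(\bu|\bx)}{p(\bu|\ba)}\cdot\frac{p(\bu|\bx)}{p(\bu|\bb)}\cdot\frac{p(\by|\bx,\bu)}{p(\by|\bu)}.\label{ratio}
\end{align}
Take the expected logarithm, using \eqref{lin} for the last three factors. The result is
\[
D(P\|Q_1)+D(P\|Q_2)=-I(X^n;Y^n)+I(A^n;B^n)+nJ,
\]
and the left side is nonnegative.
\end{proof}

Now fix a code and let $p_n(x_1,x_2)$ be its average input pmf. By \eqref{facts},
\begin{equation}
nR_n\leq H(X^n)\leq nC_1+nC_2-I(X_1^n;X_2^n).\label{pipes}
\end{equation}
We claim that \eqref{b1}--\eqref{b5} hold for $p_n$, with $R_n$ in place of $R$.
\begin{itemize}
\item Inequality \eqref{b1} follows from \eqref{pipes}.
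\item For \eqref{b5}, apply Lemma~\ref{lem} with $(A,B)=(X_1,X_2)$ and the channel $p(y|x)p(u|x,y)$, and add \eqref{pipes}.
\item For \eqref{b2}--\eqref{b4}, take $B=(X_1,X_2)$ and $U=Y$, and let $A$ be $X_2$, $X_1$, or a constant, respectively. The lemma then reads $nR_n\leq H(A^n)+nI(X_1X_2;Y|A)$, and \eqref{facts} bounds $H(A^n)$.
\end{itemize}

Finally, let $P_e\to0$, so that $\liminf R_n\geq R$. The pmfs $p_n$ do not depend on the auxiliary channel, and a subsequence of them converges. For each fixed auxiliary channel, the right sides of \eqref{b1}--\eqref{b5} are continuous in the input pmf. This proves the main theorem of \cite{SK14}.

\begin{theorem}[{\cite[Thm.~1]{SK14}}]
\label{thmupp}
If $R$ is achievable, then there is a pmf $p(x_1,x_2)$ that satisfies \eqref{b1}--\eqref{b5} simultaneously for all auxiliary channels $p(u|x_1,x_2,y)$.
\end{theorem}

\begin{remark}
The pair $Q_1,Q_2$ can be found by working backwards. Writing each term of the lemma as an expected log-ratio forces the right side of \eqref{ratio}. Its denominator generates $\bu$ twice, once from $\ba$ and once from $\bb$. Reversing one of these factors lets the product split into two pmfs. Under $Q_2$, the sequences $A^n$ and $B^n$ are independent given $U^n$, which is the trace left by Ozarow's technique.
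\end{remark}

\begin{remark}
Theorem~\ref{thmupp} covers auxiliary channels with arbitrary output alphabets as well. Indeed, $U$ enters \eqref{b5} only through finitely many entropies $H(S|U)$ with $S$ a function of $(X,Y)$. These are approximated simultaneously by finite quantizations of $U$, and the input pmf is the same for every quantization.
\end{remark}

\section{A Strong Converse}
\label{secstrong}
Fong and Tan \cite{FT16} showed that the cut-set bound holds at every error probability below one. Since \eqref{ratio} is a pointwise identity, we can do the same for \eqref{b5}. We use the Chebyshev argument of Wolfowitz \cite{Wolfowitz57}.

\begin{theorem}
\label{thmstrong}
Suppose that the source encoder is deterministic and that $V_k^n$ takes at most $2^{nC_k}$ values, $k=1,2$. If some sequence of codes of rate $R$ has $\liminf P_e<1$, then the conclusion of Theorem~\ref{thmupp} holds.
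\end{theorem}

\begin{proof}
Pass to a subsequence with $1-P_e\geq2\eta>0$. At least $\eta M$ messages are decoded correctly with probability at least $\eta$, and at most $1/\eta$ of them can share a codeword $\bx$. We may therefore select
\[
L\geq\eta^2M(n+1)^{-|\mathcal{X}_1||\mathcal{X}_2|}
\]
of these messages with distinct codewords of a common joint type $p_n$. Let $X^n$ be uniform on the selected codewords. The decoder gives a map $\phi$ into them with $\Pr(\phi(Y^n)=X^n)\geq\eta$.

Fix one of the choices of $(A,B,U)$ made in Section~\ref{secupp}, and let $N_A$ and $N_B$ count the values of $A^n$ and $B^n$. In the construction of $Q_1,Q_2$, replace $P(\ba)$ and $P(\bb)$ by the uniform pmfs on these values, and replace $P(\bx|\by)$ by the indicator of $\bx=\phi(\by)$. Both $Q_1$ and $Q_2$ remain pmfs. When $\phi(Y^n)=X^n$, we have
\[
\frac{Q_1Q_2}{P^2}=\frac{L^2\,2^{-\Lambda}}{N_AN_B},
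\]
where $\Lambda=\sum_i\lambda(X_i,U_i,Y_i)$ is the logarithm of the second line of \eqref{ratio}.

Given $X^n$, the terms of $\Lambda$ are independent. Since every codeword has type $p_n$, the conditional mean of $\Lambda$ is $nJ$ and its conditional variance is at most $n\mathbb{E}_p\lambda^2$. The function $\lambda$ is a signed sum of six logarithms of conditional probabilities of $U$ or $Y$ under $p$. Each has second moment at most $\max(|\mathcal{U}|,|\mathcal{Y}|)\max_{0<t\leq1}t\log^2t$. Hence $\mathbb{E}_p\lambda^2$ is bounded uniformly in $n$, and Chebyshev's inequality gives $\Lambda\leq nJ+n^{2/3}$ with probability tending to one.

Moreover, $\mathbb{E}_P[Q_j/P]\leq1$, so $Q_j/P\leq n$ with probability at least $1-1/n$, $j=1,2$. For large $n$, these three events and $\phi(Y^n)=X^n$ occur together with positive probability. Therefore
\[
2\log L\leq\log N_A+\log N_B+nJ+n^{2/3}+2\log n.
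\]
Note that $\log L\geq nR-o(n)$. Up to terms that vanish with $n$, the choice $(A,B)=(X_1,X_2)$ gives \eqref{b5}, and the choices with $B=(X_1,X_2)$, for which $N_B=L$, give \eqref{b2}--\eqref{b4}. The bound $L\leq2^{n(C_1+C_2)}$ gives \eqref{b1}. Take a convergent subsequence of the types $p_n$ to finish as before.
\end{proof}

\begin{remark}
The entropy constraints alone would not suffice for Theorem~\ref{thmstrong}. An encoder can give up on half of the messages and send one fixed pair of descriptions for all of them. Over a noiseless MAC with large alphabets, rates close to $2(C_1+C_2)$ are then possible with $P_e\leq1/2$.
\end{remark}

\section{The Gaussian MAC}
\label{exGauss}
The bound is also applied in \cite{SK14} to $Y=X_1+X_2+Z$, with Gaussian noise $Z$, average power constraints $P_1,P_2$, and a real-valued $U$. Our proof covers this use.

A deterministic code has finitely many codewords, so $X^n$ and $X$ take finitely many values. Quantize $U$ and $Y$ with nested finite partitions that generate the Borel sets. Lemma~\ref{lem} holds for every such quantization. Each of its terms is a difference of conditional entropies of $X^n$ or $X$, and these converge under refinement by the martingale convergence theorem. The lemma thus holds without quantization.

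It follows that \eqref{b1}--\eqref{b5} hold for $R_n$ and the pmf $p_n$, which satisfies $\mathbb{E}X_k^2\leq P_k$. The evaluation in \cite[Sec.~V]{SK14} needs nothing more. It bounds the right sides in terms of the correlation coefficient of the inputs, and one lets $n\to\infty$ along a subsequence on which this coefficient converges.

\section{The Binary Adder Channel}
\label{exAdd}
Let $Y=X_1+X_2$ with inputs in $\{0,1\}$, and let $C_1=C_2=C$. By \cite[Sec.~VI]{SK14}, the bound of Theorem~\ref{thmupp} is attained for $C\geq0.7929$ by a scheme that sends fixed-length indices over the bit-pipes. Theorem~\ref{thmstrong} shows that, for such $C$ and fixed-length bit-pipes, $P_e\to1$ at every rate above capacity.

For $0.7929\leq C<5/6$, the cut-set bound equals $\log3$, while the bound in \cite[Cor.~2]{SK14} is strictly smaller. In this range the strong converse therefore does not follow from the cut-set result of \cite{FT16}.

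\end{document}
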